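# Network Simplification Beyond the Diamond: Channel Rank Governs the Number of Relays

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper studies network simplification for Gaussian relay networks with arbitrary topology, any number of antennas, and any mix of Half-Duplex (HD) and Full-Duplex (FD) relays. The question is how many relays must be kept in order to retain a fraction $1-\varepsilon$ of the capacity. It is shown that the answer is governed by the rank $M$ of the channel matrix and the depth $L$ of the network, and not by the number $N$ of available relays. In every acyclic network, some $32\frac{ML}{\varepsilon}\ln\frac{eL}{\varepsilon}$ relays retain this fraction, up to an additive loss of $O(M\log n)$ bits, where $n$ counts the antennas. The guarantee holds for both the approximate capacity and the Shannon capacity. It extends to networks with cycles when $L$ is replaced by a measure of dynamic range. Conversely, some networks need $\frac{ML}{32\varepsilon}$ relays. The worst-case number of relays is thus determined, jointly in $M$, $L$ and $\varepsilon$, up to a logarithmic factor, in HD and in FD. The proof obtains a flow through the relays from submodularity, and then shows that a random sample drawn from this flow meets every weak cut.

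## I. Introduction

Suppose that a very large number of relays is available between a source and a destination. How many of them are needed to obtain almost all of the capacity?

This is the network simplification problem of Nazaroglu, Özgür and Fragouli [1]. For single-antenna FD diamond networks they showed that $k$ relays retain a fraction $\frac{k}{k+1}$ of the approximate capacity, however large $N$ is. A guarantee of this form, independent of $N$ and tending to one, is what makes simplification useful: the cost of powering and synchronizing relays depends only on the target fraction.

Later work sought such guarantees for HD relays, for multiple antennas and for multi-hop topologies. The bounds obtained there are confined to special cases, stall at a constant, or decay with $N$. This paper gives a guarantee of the desired form in all these settings, and identifies the parameters on which it must depend.

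### A. Related Work

Our starting point is the work of Cardone, Ezzeldin, Fragouli and Tuninetti [2] on HD diamond networks. They proved the tight fraction $\frac{N-1}{N}$ for $k=N-1$ and the fraction $\frac kN$ for general $k$, and they left the improvement of the latter open. Brahma and Fragouli [3] showed that two relays in complementary states retain one half. Jain, Mohajer and Cardone [4] found the exact fraction for $k=1$. For fixed $k$ and large $N$, none of these bounds exceeds $\frac12$.

In FD, certain multi-antenna diamond networks were treated in [5]. Ezzeldin, Sengupta and Fragouli studied layered and general networks in [6], [7]. They showed that the tight guarantee for a single route decays with the size of the network.

Our proof adapts several known tools.

- Flows through the nodes of a layered network were constructed from bisubmodular cut functions in [8], [9]. Submodularity of Gaussian cut values is also used in [10].
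- Maximum-volume bases appear as barycentric spanners in [11].
- Our sampling argument is an $\varepsilon$-net argument [12], in the style of Clarkson and Shor [13].
- Letting two groups of relays alternate extends the complementary operation of [3].
- Coarse quantization as a way to obtain logarithmic capacity gaps is from [14], [15].

### B. Contributions

1. We prove that $O\big(\frac{ML}{\varepsilon}\ln\frac{eL}{\varepsilon}\big)$ relays retain a fraction $1-\varepsilon$ of the approximate capacity, up to $4M\log n$ bits (Theorem 4). The result covers HD and FD relays, multiple antennas, direct links and cycles.
2. We prove that $\Omega\big(\frac{ML}{\varepsilon}\big)$ relays are necessary in the worst case (Theorem 7).
3. We transfer the guarantee to the Shannon capacity, with an additive loss that remains logarithmic in the network size (Corollary 6).
4. As the special case $M=2$, $L=1$, the fraction studied in [2] is at least $1-O(\log k/k)$ for every $N$ (Corollary 5).

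### C. Paper Organization

Section II introduces the model and the known results that we use. Section III states three properties, on flows, spanning sets and sampling. Section IV proves the guarantee and Section V proves the lower bound. Section VI discusses the hypotheses and what remains open. The appendices contain the deferred proofs.

### D. Notation

We write $[1:N]=\{1,\dots,N\}$ and $x(\mathcal A)=\sum_{i\in\mathcal A}x_i$. The logarithm $\log$ is to base 2, and $\ln$ is natural. The conjugate transpose of $H$ is $H^*$, and $P\preceq P'$ means that $P'-P$ is positive semidefinite. For $c\in\{1,2\}$ we put $\bar c=3-c$.

## II. System Model and Known Results

A source $s$ communicates with a destination $d$ through the relays $[1:N]$, where $N\ge1$. Every node has one or more antennas. The source only transmits and the destination only receives. Let $n$ be the larger of the total number of transmit antennas and the total number of receive antennas, so that $n\ge N+1$.

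Each relay is either HD or FD. A *state* is a pair $(\mathcal T,\mathcal R)$ of sets of transmitting and receiving relays. An HD relay belongs to exactly one of the two sets, and an FD relay belongs to both. Node $j$ observes

$$
Y_j=\mathbb 1\{j\in\mathcal R\cup\{d\}\}\sum_{i\in\mathcal T\cup\{s\}}H_{ji}X_i+Z_j .
$$

The noises are i.i.d. $\mathcal{CN}(0,1)$, each antenna has unit average power, and the gains are fixed and known. The blocks $H_{ji}$ form the *channel matrix* $H$. A relay can subtract its own signal, so the diagonal blocks $H_{ii}$ affect no capacity and may be chosen freely.

For sets of relays $\mathcal A$ and $\mathcal B$, let $H_{\mathcal B,\mathcal A}$ be the submatrix from the antennas of $\mathcal A\cup\{s\}$ to those of $\mathcal B\cup\{d\}$. Define

$$
\phi(\mathcal A,\mathcal B)=\log\det\big(I+H_{\mathcal B,\mathcal A}H_{\mathcal B,\mathcal A}^*\big).
$$

This function is nondecreasing in both sets. A *schedule* $\lambda$ is a probability distribution on the states, and we put

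$$
\psi_\lambda(\mathcal A,\mathcal B)=\mathbb E_{(\mathcal T,\mathcal R)\sim\lambda}\ \phi(\mathcal A\cap\mathcal T,\ \mathcal B\cap\mathcal R).
$$

The *approximate capacity* of the subnetwork with relays $\mathcal K$ is

$$
\mathsf C_{\mathcal K}=\max_\lambda\ \min_{\mathcal A\subseteq\mathcal K}\ \psi_\lambda(\mathcal A,\mathcal K\setminus\mathcal A). \tag{1}
$$

Here $\mathcal A$ is the set of relays on the source side of the cut. We write $\mathsf C=\mathsf C_{[1:N]}$. The corresponding Shannon capacities are $\mathrm{Cap}_{\mathcal K}$ and $\mathrm{Cap}$. They differ from (1) by a gap that does not depend on the gains [16], [17].

**Definition 1.** Let $M\ge1$ be an integer and let $L\ge1$. A network is *$(M,L)$-bounded* if $\operatorname{rank}H\le M$ and at least one of the following holds.

- **(a)** The directed graph of the nonzero blocks of $H$ is acyclic, and every directed path contains at most $L$ relays.
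- **(b)** $\log\det(I+HH^*)\le L\,\mathsf C$.

Since $\operatorname{rank}H\le n$, we may assume $M\le n$ when proving guarantees.

**Example.**

- A diamond network with $M_s$ source antennas and $M_d$ destination antennas is $(M_s+M_d,1)$-bounded. Indeed, all nonzero entries of $H$ lie in $M_s$ columns and $M_d$ rows. The relays may have any number of antennas, and there may be a direct link.
- A network with $L$ layers, in which every hop has rank at most $r$, is $((L+1)r,L)$-bounded.
- Suppose all nodes hear one another through $M$ scatterers, so that $\operatorname{rank}H\le M$. If every entry of $H$ has squared modulus at most $\Gamma$ and $\mathsf C>0$, then (b) holds with $L=M\log(1+n^2\Gamma)/\mathsf C$.

We use Edmonds' greedy theorem [18]. Let $b$ be a submodular function on a finite set $U$ with $b(\emptyset)=0$. Its *base polytope* is

$$
\{z\in\mathbb R^U:\ z(S)\le b(S)\ \text{for all } S\subseteq U,\ \ z(U)=b(U)\}.
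$$

The theorem states that this polytope is the convex hull of the *greedy vectors*. There is one greedy vector for each ordering $u_1,u_2,\dots$ of $U$, given by $z(u_j)=b(\{u_1,\dots,u_j\})-b(\{u_1,\dots,u_{j-1}\})$.

## III. Flow, Spanning and Sampling Properties

Throughout this section the network is $(M,L)$-bounded, and $\lambda$ attains the maximum in (1) for the full network.

### A. A flow through the relays

**Lemma 1 (Flow lemma).** *There are numbers $x_1,\dots,x_N\ge0$ with $x([1:N])\le L\mathsf C$ such that, for all sets of relays $\mathcal A$ and $\mathcal B$, disjoint or not,*

$$
\psi_\lambda(\mathcal A,\mathcal B)\ \ge\ \mathsf C+x(\mathcal A)+x(\mathcal B)-x([1:N]). \tag{2}
$$

The proof is in Appendix A. One may think of $x_i$ as the rate passing through relay $i$. If $\mathcal A$ and $\mathcal B$ are disjoint, (2) says that leaving some relays out of a cut cannot bring its value below $\mathsf C$ by more than the flow they carry.

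### B. Spanning sets

The next lemma shows that each side of a cut is dominated by $M$ of its relays.

**Lemma 2 (Spanning lemma).** *To each set of relays $\mathcal J$ one can assign sets of relays $\mathrm{cl}^+(\mathcal J)\supseteq\mathcal J$ and $\mathrm{cl}^-(\mathcal J)\supseteq\mathcal J$ with the following properties.*

*(i) Every set of relays $\mathcal A$ has a subset $\mathcal J$ with $|\mathcal J|\le M$ and $\mathcal A\subseteq\mathrm{cl}^+(\mathcal J)$. The same holds for $\mathrm{cl}^-$.*

*(ii) For all sets of relays $\mathcal A,\mathcal B,\mathcal J,\mathcal J'$,*

$$
\phi\big(\mathcal A\cup\mathrm{cl}^+(\mathcal J),\ \mathcal B\cup\mathrm{cl}^-(\mathcal J')\big)\le\phi(\mathcal A\cup\mathcal J,\ \mathcal B\cup\mathcal J')+4M\log n .
$$

The proof is in Appendix B.

**Example.** In a single-antenna diamond network, $\mathrm{cl}^+(\{i\})$ consists of the relays whose link to the destination is at most a constant factor stronger than that of relay $i$. The set $\mathrm{cl}^-(\{i\})$ is defined in the same way by the links from the source.

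### C. Sampling from the flow

**Lemma 3 (Sampling lemma).** *Let $\mathsf C>0$, let $x$ be given by Lemma 1, and let $0<\varepsilon\le1$. There are disjoint sets of relays $\mathcal K_0,\mathcal K_1,\mathcal K_2$, of total size at most $32\frac{ML}{\varepsilon}\ln\frac{eL}{\varepsilon}$, with the following property. Put $\mathcal V=[1:N]\setminus\mathcal K_0$. If $c\in\{1,2\}$, and $\mathcal J,\mathcal J'\subseteq\mathcal K_c$ are disjoint sets of size at most $M$ such that $\mathcal K_c\subseteq\mathrm{cl}^+(\mathcal J)\cup\mathrm{cl}^-(\mathcal J')$, then*

$$
x\big(\mathcal V\setminus(\mathrm{cl}^+(\mathcal J)\cup\mathrm{cl}^-(\mathcal J'))\big)\le\varepsilon\mathsf C. \tag{3}
$$

The proof is in Appendix C. The set $\mathcal K_0$ holds the relays with large flow. The sets $\mathcal K_1$ and $\mathcal K_2$ are random samples of the others, drawn with probabilities proportional to $x$.

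**Remark 1.** The samples are not required to estimate the flow on either side of a cut. That would cost order $\varepsilon^{-2}$ relays. They only have to meet each relevant set of flow greater than $\varepsilon\mathsf C$, which is why the dependence on $1/\varepsilon$ is nearly linear.

## IV. A Guarantee Independent of the Number of Relays

**Theorem 4.** *For every $(M,L)$-bounded network and every $0<\varepsilon\le1$, there is a set of relays $\mathcal K$ such that*

$$
|\mathcal K|\le32\,\frac{ML}{\varepsilon}\,\ln\frac{eL}{\varepsilon}
\qquad\text{and}\qquad
\mathsf C_{\mathcal K}\ge(1-\varepsilon)\,\mathsf C-4M\log n .
$$

*Proof.* We may assume $\mathsf C>0$. Let $\lambda$ be an optimal schedule of the full network. Take $x$ from Lemma 1 and $\mathcal K_0,\mathcal K_1,\mathcal K_2,\mathcal V$ from Lemma 3. Put $\mathcal K=\mathcal K_0\cup\mathcal K_1\cup\mathcal K_2$ and $\gamma=4M\log n$.

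*The schedule.* Draw $(\mathcal T,\mathcal R)$ from $\lambda$ and, independently, draw $c$ uniformly from $\{1,2\}$.

- The relays of $\mathcal K_0$ take their modes from $(\mathcal T,\mathcal R)$.
- The relays of $\mathcal K_c$ transmit.
- The relays of $\mathcal K_{\bar c}$ receive.

An FD relay also keeps its other mode on, which can only increase the cut values.

*Spanning the sides of a cut.* Fix a cut $\mathcal A\subseteq\mathcal K$. Put $\mathcal A_0=\mathcal A\cap\mathcal K_0$ and $\mathcal B_0=\mathcal K_0\setminus\mathcal A$. For each $c$, Lemma 2(i) gives sets $\mathcal J_c\subseteq\mathcal K_c\cap\mathcal A$ and $\mathcal J'_c\subseteq\mathcal K_c\setminus\mathcal A$, of size at most $M$, such that

$$
\mathcal K_c\cap\mathcal A\subseteq\mathrm{cl}^+(\mathcal J_c),\qquad
\mathcal K_c\setminus\mathcal A\subseteq\mathrm{cl}^-(\mathcal J'_c).
$$

Define $\mathcal A_c=\mathcal V\cap\mathrm{cl}^+(\mathcal J_c)$ and $\mathcal B_c=\mathcal V\cap\mathrm{cl}^-(\mathcal J'_c)$. The sets $\mathcal J_c$ and $\mathcal J'_c$ satisfy the hypothesis of (3). Hence

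$$
x(\mathcal A_c)+x(\mathcal B_c)\ge x(\mathcal V)-\varepsilon\mathsf C,\qquad c\in\{1,2\}. \tag{4}
$$

*The value of the cut.* Given $(\mathcal T,\mathcal R)$ and $c$, the value of the cut is at least

$$
\begin{aligned}
&\phi\big((\mathcal A_0\cap\mathcal T)\cup\mathcal J_c,\ (\mathcal B_0\cap\mathcal R)\cup\mathcal J'_{\bar c}\big)\\
&\qquad\ge\phi\big((\mathcal A_0\cap\mathcal T)\cup\mathcal A_c,\ (\mathcal B_0\cap\mathcal R)\cup\mathcal B_{\bar c}\big)-\gamma\\
&\qquad\ge\phi\big((\mathcal A_0\cup\mathcal A_c)\cap\mathcal T,\ (\mathcal B_0\cup\mathcal B_{\bar c})\cap\mathcal R\big)-\gamma .
\end{aligned}
$$

The first inequality uses Lemma 2(ii) and monotonicity, and the second uses monotonicity. Now average over $(\mathcal T,\mathcal R)$, apply (2), and use $x(\mathcal A_0)+x(\mathcal B_0)=x(\mathcal K_0)$. Given $c$, the expected value of the cut is at least

$$
\psi_\lambda(\mathcal A_0\cup\mathcal A_c,\ \mathcal B_0\cup\mathcal B_{\bar c})-\gamma
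\ \ge\ \mathsf C+x(\mathcal A_c)+x(\mathcal B_{\bar c})-x(\mathcal V)-\gamma .
$$

Finally, average over $c$ and regroup the four flow terms by sample. By (4), the value of the cut is at least

$$
\mathsf C+\frac12\sum_{c=1}^2\big[x(\mathcal A_c)+x(\mathcal B_c)-x(\mathcal V)\big]-\gamma\ \ge\ (1-\varepsilon)\mathsf C-\gamma .
$$

The schedule does not depend on $\mathcal A$, so the theorem follows. ∎

**Remark 2.** Under condition (a), the bound can be stated in terms of the rank alone. Take a path through $\ell$ relays and, for each of its $\ell-1$ edges, a pair of antennas with nonzero gain. By acyclicity these antennas select a triangular submatrix of $H$ with nonzero diagonal, so $\ell\le M+1$. Thus $O\big(\frac{M^2}{\varepsilon}\ln\frac{eM}{\varepsilon}\big)$ relays suffice in every acyclic network of rank $M$.

### A. Diamond networks

For a diamond network with $M_s$ source antennas and $M_d$ destination antennas, Theorem 4 keeps at most $32\frac{M_s+M_d}{\varepsilon}\ln\frac e\varepsilon$ relays, in HD or in FD.

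In the single-antenna case, [2] uses the link capacities $\ell_i=\log(1+|H_{is}|^2)$ and $r_i=\log(1+|H_{di}|^2)$. It replaces $\phi(\mathcal A,\mathcal B)$ in (1) by $\max_{i\in\mathcal A}r_i+\max_{i\in\mathcal B}\ell_i$. Call the resulting quantities $\widetilde{\mathsf C}_{\mathcal K}$ and $\widetilde{\mathsf C}$. For them the additive term disappears.

**Corollary 5.** *For every $0<\varepsilon\le1$, every single-antenna HD diamond network has a set $\mathcal K$ of at most $\frac{64}{\varepsilon}\ln\frac e\varepsilon$ relays with $\widetilde{\mathsf C}_{\mathcal K}\ge(1-\varepsilon)\widetilde{\mathsf C}$.*

*Proof.* We have $|\mathsf C_{\mathcal K}-\widetilde{\mathsf C}_{\mathcal K}|\le2\log N$ for every $\mathcal K$. Multiplying all $\ell_i$ and $r_i$ by $t$ multiplies every $\widetilde{\mathsf C}_{\mathcal K}$ by $t$. Apply Theorem 4 with $M=2$ and $L=1$ to the scaled networks. Some $\mathcal K$ occurs for an unbounded set of values of $t$. Divide by $t$ and let $t\to\infty$ along that set. ∎

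### B. Shannon capacity

The general gap between $\mathsf C$ and $\mathrm{Cap}$ is linear in $N$, so it would overwhelm the additive term of Theorem 4. For networks of low rank the gap is much smaller.

**Corollary 6.** *The set $\mathcal K$ of Theorem 4 satisfies*

$$
\mathrm{Cap}_{\mathcal K}\ge(1-\varepsilon)\,\mathrm{Cap}-13M\log n .
$$

*Proof.* Appendix D shows that $\mathrm{Cap}\le\mathsf C+5M\log n$ and $\mathrm{Cap}_{\mathcal K}\ge\mathsf C_{\mathcal K}-4M\log n$. Combine these with Theorem 4. ∎

## V. A Fundamental Limit on Simplification

We now show that the product $ML/\varepsilon$ in Theorem 4 cannot be improved. For $L=1$ and $M=2$, the construction below is a staircase network of the kind used in [1], [2].

**Theorem 7.** *Let $L\ge1$ and $M\ge L+1$ be integers, and let $0<\varepsilon\le\frac18$. There is a layered topology with $L$ layers such that the following holds, whether its relays are HD or FD. For every constant $G$, the gains can be chosen so that $\operatorname{rank}H\le M$ and every $\mathcal K$ with $\mathsf C_{\mathcal K}\ge(1-\varepsilon)\mathsf C-G$ satisfies*

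$$
|\mathcal K|\ge\frac{ML}{32\,\varepsilon}.
$$

*Proof.* Put $D=\lfloor M/(L+1)\rfloor$, so that $D\ge M/(4L)$. Put $q=\lceil L/\varepsilon\rceil$, and let $\Gamma>1$.

*The network.* It consists of $D$ non-interfering copies of one structure. Each copy has its own source antenna and its own destination antenna. In a copy, each layer $l\in[1:L]$ contains two single-antenna relays, of colors 1 and 2, at each *position* in $\{0,\frac1q,\dots,1\}$. The source antenna forms layer $0$ and has position $0$. The destination antenna forms layer $L+1$ and has position $1$.

The gain from position $y$ in layer $l$ to position $y'$ in layer $l+1$ is $\Gamma^{(y'-y)/2}$. All other gains are zero. Each hop has rank one, so $\operatorname{rank}H=D(L+1)\le M$.

The function $\phi$ is a sum over copies and hops. In a given hop, let $a$ be the smallest position of a transmitter on the source side, with $a=1$ if there is none. Let $b$ be the largest position of a receiver on the destination side, with $b=0$ if there is none. The contribution of the hop lies between

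$$
\max(b-a,0)\log\Gamma\qquad\text{and}\qquad\max(b-a,0)\log\Gamma+\log(1+N^2). \tag{5}
$$

*The full network.* For each $c\in\{1,2\}$, let color $c$ transmit and color $\bar c$ receive during half of the time. Fix a cut and a copy.

Among the relays of layer $l$ and color $c$, let $a_{l,c}$ be the smallest position on the source side and $b_{l,c}$ the largest position on the destination side, with the same conventions as above. Every position lies on one of the two sides, so $b_{l,c}\ge a_{l,c}-\frac1q$. Put $a_{0,c}=0$ and $b_{L+1,c}=1$.

By (5), the contribution of the copy, divided by $\log\Gamma$, is at least

$$
\frac12\sum_{c=1}^2\sum_{l=0}^{L}(b_{l+1,\bar c}-a_{l,c})
=1+\frac12\sum_{c=1}^2\sum_{l=1}^{L}(b_{l,c}-a_{l,c})\ \ge\ 1-\frac Lq\ \ge\ 1-\varepsilon .
$$

Therefore

$$
(1-\varepsilon)\,\mathsf C\ge D(1-2\varepsilon)\log\Gamma . \tag{6}
$$

*A subnetwork.* Consider a copy in which $m$ relays are selected. Let $I_j=\big(\frac{j-1}{2L},\frac j{2L}\big)$. For $\sigma\in\{0,\dots,L-1\}$, let $m_{l,\sigma}$ count the selected relays of layer $l$ with position in $I_{l+\sigma}$. Each relay is counted for at most one $\sigma$. Hence some $\sigma$ has $\sum_l m_{l,\sigma}\le m/L$.

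For this $\sigma$, the interval $I_{l+\sigma}$ contains an open interval $(b_l,a_l)$ of length at least $\frac1{2L(m_{l,\sigma}+1)}$ that contains no selected relay of layer $l$. These intervals are ordered:

$$
0\le b_1<a_1\le b_2<\dots<a_L\le1 .
$$

Place a selected relay of layer $l$ on the source side if its position is at least $a_l$, and on the destination side otherwise. By (5), in every state the copy contributes at most

$$
\Big(1-\sum_{l=1}^L(a_l-b_l)\Big)\log\Gamma+O(1),
$$

where $O(1)$ does not depend on $\Gamma$. By convexity of $t\mapsto1/(t+1)$,

$$
\sum_{l=1}^L(a_l-b_l)\ \ge\ \frac1{2(m/L^2+1)}=\frac{L^2}{2(m+L^2)} .
$$

Summing over the copies and using convexity again gives

$$
\mathsf C_{\mathcal K}\le D\Big(1-\frac{L^2}{2(|\mathcal K|/D+L^2)}\Big)\log\Gamma+O(1). \tag{7}
$$

If $|\mathcal K|<ML/(32\varepsilon)$, then $|\mathcal K|/D<L^2/(8\varepsilon)$. Also $L^2\le L^2/(8\varepsilon)$. The coefficient of $\log\Gamma$ in (7) is then strictly smaller than $D(1-2\varepsilon)$. There are finitely many sets $\mathcal K$. Hence, for large $\Gamma$, (6) and (7) give $\mathsf C_{\mathcal K}<(1-\varepsilon)\mathsf C-G$ for all sets of this size. ∎

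The topology, and hence $n$, is fixed before $G$ is chosen. Theorem 7 therefore applies to any additive loss that does not depend on the gains. In particular it applies to Shannon capacity as well.

## VI. Discussion and Conclusions

**1) With cycles, rank alone is not enough.** Number the single-antenna FD nodes $s=0,1,\dots,N,N+1=d$, and let $H_{ji}=\Gamma^{(2+i-j)/2}$. This matrix has rank one. Every cut has some node $i$ on the source side and $i+1$ on the destination side, so $\mathsf C\ge\log\Gamma$. If relay $m$ is removed, the cut between $\{i<m\}$ and $\{j>m\}$ has value at most $\log(1+n^2)$. All $N$ relays are thus needed for large $\Gamma$, and a condition such as (b) cannot be omitted.

**2) A logarithmic additive term is unavoidable.** In a single-antenna FD diamond network with all gains equal to one, $\mathsf C=\log(1+N)$, while any $k$ relays give $\log(1+k)$. With $r$ separate copies, so that $M=2r$, the two values are $r\log(1+N/r)$ and at most $r\log(1+k/r)$. For fixed $k$ and large $N$, the loss has order $M\log N$.

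**3) Low rank is needed only approximately.** Let $H=H_0+E$, where $H_0$ defines an $(M,L)$-bounded network, and put $\Delta=M+\log\det(I+2EE^*)$. We use two inequalities:

- $(X+Y)(X+Y)^*\preceq2XX^*+2YY^*$;
- $\det(I+P+P')\le\det(I+P)\det(I+P')$ for $P,P'\succeq0$.

Apply them to submatrices of $H=H_0+E$ and of $H_0=H-E$. Since scaling a matrix of rank at most $M$ by 2 adds at most $M$ to $\log\det(I+\cdot)$, they show that the values of $\phi$ for $H$ and $H_0$ differ by at most $\Delta$. Theorem 4 therefore holds for $H$ with the additive term $4M\log n+2\Delta$.

**4) What remains open.** Theorems 4 and 7 differ by a constant times $\ln(eL/\varepsilon)$. For the single-antenna FD diamond this factor is unnecessary [1], and we do not know whether it can be removed in general. We also do not determine the exact worst-case fraction for a given $k$ in the HD diamond network of [2].

In summary, the worst-case number of relays needed for a fraction $1-\varepsilon$ of the capacity is $ML/\varepsilon$, up to a logarithmic factor. The $N$-independence discovered in [1] is thus a property of low rank and bounded depth, of which the diamond network is the simplest instance. The HD constraint does not change this order.

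## Appendix A: Proof of Lemma 1

Let $U$ contain a transmit copy $i^+$ of each $i\in[1:N]\cup\{s\}$ and a receive copy $j^-$ of each $j\in[1:N]\cup\{d\}$. For $S\subseteq U$ and a given state, define two sets of antennas:

- $\alpha$ is the set of transmit antennas of the nodes $i\in\mathcal T\cup\{s\}$ with $i^+\in S$;
- $\beta$ is the set of receive antennas of the nodes $j\in\mathcal R\cup\{d\}$ with $j^-\notin S$.

Let $H[\beta,\alpha]$ be the corresponding submatrix, and define

$$
b(S)=\mathbb E_\lambda\log\det\big(I+H[\beta,\alpha]\,H[\beta,\alpha]^*\big).
$$

Then $b\ge0$ and $b(\emptyset)=b(U)=0$.

*Submodularity.* Let $X$ and $Z$ be independent standard complex Gaussian vectors, and put $Y=HX+Z$. Writing $h$ for differential entropy, the log-determinant above equals

$$
h(Y_\beta,X_{\alpha^c})-h(Z_\beta)-h(X_{\alpha^c}).
$$

For a fixed state, the variables in the first term consist of a fixed group together with one group for each element of $U\setminus S$, and these groups are disjoint. By submodularity of joint entropy, that term is a submodular function of $S$. The other two terms are modular. Hence $b$ is submodular.

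*The flow.* Partition $U$ into the blocks $\{s^+\}$, $\{d^-\}$ and $\{i^+,i^-\}$ for $i\in[1:N]$. Let $b'$ be the restriction of $b$ to unions of blocks. Let $y$ take the value $\mathsf C$ on $\{s^+\}$, the value $-\mathsf C$ on $\{d^-\}$, and $0$ on the other blocks.

A union of blocks that contains $s^+$ but not $d^-$ is a cut of the network, so $b'\ge\mathsf C$ on it. On every other union, $y$ has nonpositive sum and $b'\ge0$. Thus $y$ lies in the base polytope of $b'$.

By Edmonds' theorem, $y$ is a convex combination of greedy vectors of $b'$. Refine each ordering of the blocks to an ordering of $U$. The resulting greedy vector of $b$ has block sums equal to the greedy vector of $b'$. The same convex combination therefore gives a vector $z$ in the base polytope of $b$ with

$$
z(s^+)=\mathsf C,\qquad z(d^-)=-\mathsf C,\qquad z(i^+)=-z(i^-)=:x_i .
$$

We now apply $z(S)\le b(S)$ to particular sets.

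*Nonnegativity.* Take $S=U\setminus\{i^+\}$. There are no receivers, so $b(S)=0$. Since $z(S)=-x_i$, we get $x_i\ge0$.

*Inequality (2).* Take $S=\{s^+\}\cup\{i^+:i\in\mathcal A\}\cup\{j^-:j\in[1:N]\setminus\mathcal B\}$. Then $b(S)=\psi_\lambda(\mathcal A,\mathcal B)$, and $z(S)$ is the right side of (2).

*Total flow under (a).* Let the *level* of a relay be the largest number of relays on a directed path ending at it. Levels lie between $1$ and $L$ and increase strictly along edges. For a level $l$, take

$$
S=\{i^+:i\text{ a relay of level}\ge l\}\cup\{j^-:j\text{ a relay of level}>l\}\cup\{d^-\}.
$$

The transmitters have level at least $l$ and the receivers have level at most $l$, so $b(S)=0$. Hence the relays of level $l$ have total flow at most $\mathsf C$. Summing over the levels gives $x([1:N])\le L\mathsf C$.

*Total flow under (b).* Let $S$ consist of all transmit copies. Then $\mathsf C+x([1:N])\le b(S)\le\log\det(I+HH^*)\le L\mathsf C$. ∎

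## Appendix B: Proof of Lemma 2

Factor $H=G^*F$, where $F$ and $G$ have $M$ rows. Each transmit antenna corresponds to a column $f$ of $F$, and each receive antenna to a column $g$ of $G$. For a set of nodes $\mathcal A$, let $P_{\mathcal A}=\sum ff^*$ and $Q_{\mathcal A}=\sum gg^*$, where the sums run over the antennas of those nodes. Then

$$
\phi(\mathcal A,\mathcal B)=\log\det\big(I_M+P_{\mathcal A\cup\{s\}}\,Q_{\mathcal B\cup\{d\}}\big). \tag{8}
$$

For positive semidefinite $P$ and $Q$,

$$
\det(I+PQ)=\det(I+Q^{1/2}PQ^{1/2})=\det(I+P^{1/2}QP^{1/2}).
$$

So $\log\det(I_M+PQ)$ is nondecreasing in each matrix. Multiplying either matrix by $t\ge1$ increases it by at most $M\log t$.

Let $\mathrm{cl}^+(\mathcal J)$ be the set of relays all of whose columns $f$ satisfy $ff^*\preceq MP_{\mathcal J}$. Define $\mathrm{cl}^-(\mathcal J)$ in the same way from $g$ and $Q_{\mathcal J}$. Both sets contain $\mathcal J$.

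*Property (i).* The columns of $F$ that belong to $\mathcal A$ span a space of some dimension $r\le M$. Choose $r$ of them, $f_1,\dots,f_r$, that span a parallelepiped of maximum volume. Let $\mathcal J$ be the set of relays that own them.

By Cramer's rule and maximality, every column of $\mathcal A$ has the form $f=\sum_a t_af_a$ with $|t_a|\le1$. For every vector $w$, the Cauchy–Schwarz inequality gives

$$
|w^*f|^2\le r\sum_{a}|w^*f_a|^2\le M\,w^*P_{\mathcal J}\,w .
$$

Hence $\mathcal A\subseteq\mathrm{cl}^+(\mathcal J)$. The argument for $\mathrm{cl}^-$ is identical.

*Property (ii).* Each of the at most $n$ columns $f$ that belong to $\{s\}\cup\mathcal A\cup\mathrm{cl}^+(\mathcal J)$ satisfies $ff^*\preceq MP_{\{s\}\cup\mathcal A\cup\mathcal J}$. Since $M\le n$,

$$
P_{\{s\}\cup\mathcal A\cup\mathrm{cl}^+(\mathcal J)}\preceq n^2\,P_{\{s\}\cup\mathcal A\cup\mathcal J}. \tag{9}
$$

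The analogous inequality holds for $Q$. By (8), the two replacements together cost at most $M\log n^4$. ∎

## Appendix C: Proof of Lemma 3

Put

$$
\Lambda=\ln\frac{eL}{\varepsilon}\ge1,\qquad
\eta=\frac{\varepsilon\mathsf C}{16M\Lambda},\qquad
\mu=\frac{L\mathsf C}{2\eta}=\frac{8ML\Lambda}{\varepsilon}.
$$

Let $\mathcal K_0=\{i:x_i\ge\eta\}$, and let $p_i=x_i/(2\eta)<\frac12$ for $i\in\mathcal V$. Independently for each $i\in\mathcal V$, place $i$ in $\mathcal K_1$ with probability $p_i$, in $\mathcal K_2$ with probability $p_i$, and in neither set otherwise. Note that $\sum_{i\in\mathcal V}p_i\le\mu$.

*Size.* The expected total size of the three sets is at most $x([1:N])/\eta\le2\mu$. By Markov's inequality, the total size exceeds $4\mu=32ML\Lambda/\varepsilon$ with probability at most $\frac12$.

*Property (3).* Fix $c$ and disjoint sets $\mathcal J,\mathcal J'\subseteq\mathcal V$ of size at most $M$. Put

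$$
\mathcal U=\mathcal V\setminus(\mathrm{cl}^+(\mathcal J)\cup\mathrm{cl}^-(\mathcal J')).
$$

This set is not random, and it is disjoint from $\mathcal J\cup\mathcal J'$. The pair $(\mathcal J,\mathcal J')$ violates the lemma only if $x(\mathcal U)>\varepsilon\mathsf C$, $\mathcal J\cup\mathcal J'\subseteq\mathcal K_c$ and $\mathcal U\cap\mathcal K_c=\emptyset$. When $x(\mathcal U)>\varepsilon\mathsf C$, the last two events hold together with probability

$$
\prod_{i\in\mathcal J\cup\mathcal J'}p_i\ \prod_{i\in\mathcal U}(1-p_i)\ \le\ e^{-8M\Lambda}\prod_{i\in\mathcal J}p_i\prod_{i\in\mathcal J'}p_i .
$$

Since $\mu\ge M$,

$$
\sum_{|\mathcal J|\le M}\ \prod_{i\in\mathcal J}p_i\ \le\ \sum_{j=0}^M\frac{\mu^j}{j!}\ \le\ \Big(\frac{e\mu}{M}\Big)^M=(8\Lambda e^{\Lambda})^M .
$$

By the union bound, the probability that some pair violates the lemma for this $c$ is at most

$$
(64\Lambda^2e^{-6\Lambda})^M\le64e^{-6}<0.16 .
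$$

The total failure probability is less than $\frac12+2\cdot0.16<1$, so suitable sets exist. ∎

## Appendix D: The Capacity Bounds Used in Corollary 6

Let $S_i$ denote the mode of relay $i$.

*Upper bound.* Treat the modes as part of the channel inputs, as in [19]. The cut-set bound states that $\mathrm{Cap}$ is at most the supremum, over joint laws of $(X,S)$ that meet the power constraints, of

$$
\min_{\mathcal A}\ I(X_s,X_{\mathcal A},S_{\mathcal A};\,Y_{\mathcal B},Y_d\mid X_{\mathcal B},S_{\mathcal B}),\qquad\mathcal B=[1:N]\setminus\mathcal A .
$$

Fix such a law, let $\lambda$ be the induced schedule, and fix $\mathcal A$. By Lemma 2(i), choose $\mathcal J\subseteq\mathcal A\cap\mathcal T$, as a function of $S_{\mathcal A}$, with $|\mathcal J|\le M$ and $\mathcal A\cap\mathcal T\subseteq\mathrm{cl}^+(\mathcal J)$. The set $\mathcal J$ takes at most $(N+1)^M$ values. Conditioning on it therefore lowers the mutual information by at most $M\log n$.

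After the known signals of $\mathcal B$ are subtracted, the receiving antennas see $g^*u$ plus noise. Here $u=\sum_a f_aX_a$, and the sum runs over the antennas of $\{s\}\cup(\mathcal A\cap\mathcal T)$. By the Cauchy–Schwarz inequality and (9),

$$
uu^*\preceq\|X\|^2\,P_{\{s\}\cup(\mathcal A\cap\mathcal T)}\preceq n^2\|X\|^2\,P_{\{s\}\cup\mathcal J}.
$$

Put $\rho=\mathbb E[\|X\|^2\mid\mathcal J,S_{\mathcal B}]$, so that $\mathbb E\rho\le n$. Gaussian vectors maximize entropy for a given second moment. By (8), the remaining mutual information is therefore at most

$$
\mathbb E\big[\phi(\mathcal J,\mathcal B\cap\mathcal R)+M\log(1+n^2\rho)\big]\le\psi_\lambda(\mathcal A,\mathcal B)+M\log(1+n^3).
$$

The last step uses $\mathcal J\subseteq\mathcal A\cap\mathcal T$ and Jensen's inequality. Since $1+n^3\le n^4$, we obtain $\mathrm{Cap}\le\mathsf C+5M\log n$.

*Lower bound.* Operate $\mathcal K$ with an optimal schedule known to all nodes and with independent standard Gaussian inputs. Noisy network coding [16], with quantized observations $\hat Y_j$, achieves every rate below

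$$
\min_{\mathcal A\subseteq\mathcal K}\Big[I(X_s,X_{\mathcal A};\hat Y_{\mathcal B},Y_d\mid X_{\mathcal B},S)-I(Y_{\mathcal A};\hat Y_{\mathcal A}\mid X,\hat Y_{\mathcal B},Y_d,S)\Big],
$$

where $\mathcal B=\mathcal K\setminus\mathcal A$. Take $\hat Y_j=Y_j+\hat Z_j$, where $\hat Z_j$ has i.i.d. $\mathcal{CN}(0,n)$ entries.

Every cut matrix has rank at most $M$, so the first term is at least the cut value minus $M\log(1+n)$. The second term is at most $n\log(1+1/n)\le\log e$. For $n\ge2$ these losses total at most $4M\log n$. Hence $\mathrm{Cap}_{\mathcal K}\ge\mathsf C_{\mathcal K}-4M\log n$. ∎
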